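\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2cm]{geometry}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}
\newtheorem{observation}[claim]{Observation}
\newtheorem{notation}[claim]{Notation}

\title{Splitting Schemes, Packets, and Isomorphic Factorisations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A graph is \emph{$t$-divisible} if its edge set can be partitioned into $t$ isomorphic subgraphs. This requires $t$ to divide the number of edges. In 1978, Harary, Robinson and Wormald showed that this condition is sufficient for complete graphs, but not for all complete multipartite graphs. We solve the divisibility problem for complete multipartite graphs for every $t$ above an absolute constant, with no restriction on the number or the sizes of the parts. The condition is sufficient except for the graphs $K_{1,1,c}$ with $2c+1>3t$. If all parts are larger than an absolute constant, then it is sufficient for every $t\ge3$. The same method shows that it is sufficient for complete $k$-uniform hypergraphs whenever $t$ is large in terms of $k$.
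\end{abstract}

\section{Introduction}\label{sec:intro}

An \emph{isomorphic factorisation} of a graph $G$ is a partition of its edge set into isomorphic spanning subgraphs, called \emph{factors}. If there is one with $t$ factors, then $G$ is \emph{$t$-divisible}. A necessary condition is that $t$ divides the number $e(G)$ of edges. The Divisibility Theorem of Harary, Robinson and Wormald~\cite{HRW1} says that this condition is sufficient when $G$ is a complete graph. In a sequel~\cite{HRW3}, the same authors took up the following problem.

\begin{problem}\label{prob:main}
For which complete multipartite graphs $G$, and which divisors $t$ of $e(G)$, is $G$ $t$-divisible?
\end{problem}

Complete bipartite graphs are easy: if $t\mid ab$, then $t=t_1t_2$ with $t_1\mid a$ and $t_2\mid b$, and $K_{a,b}$ splits into $t$ copies of $K_{a/t_1,b/t_2}$. With three parts the condition can fail to be sufficient. It was shown in~\cite{HRW3} that it suffices for $t=2$ and $t=4$, but that for every odd $t>1$ there are counterexamples of the form $K_{1,1,c}$. Two conjectures made there were later confirmed. Wang~\cite{Wang} and Quinn~\cite{Quinn} proved that the condition suffices when all parts have the same size, and Yang~\cite{Yang} proved that it suffices when there are three parts and $t$ is even. Factorisations into factors of a prescribed diameter were studied by Fron\v{c}ek~\cite{Froncek}. We know of no general answer for three parts and odd $t$, or for four or more parts of unequal sizes.

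Our main result solves Problem~\ref{prob:main} for all but finitely many values of $t$. It shows that, for these values, the only obstruction is the one found in~\cite{HRW3}.

\begin{theorem}\label{thm:main}
There is an absolute constant $t_0$ with the following property. Let $G$ be a complete multipartite graph, and let $t\ge t_0$ divide $e(G)$. Then $G$ is $t$-divisible if and only if it is not a graph $K_{1,1,c}$ with $2c+1>3t$.
\end{theorem}

Neither the number of parts nor their sizes need be bounded in terms of $t$. When no part is small we can also handle the smaller values of $t$, other than $t=2$.

\begin{theorem}\label{thm:largeparts}
There is an absolute constant $n_0$ such that every complete multipartite graph $G$ whose parts all have at least $n_0$ vertices is $t$-divisible for every divisor $t\ge3$ of $e(G)$.
\end{theorem}

A standard way to obtain an isomorphic factorisation is to take the images of one factor under the powers of a permutation, as in~\cite{HRW1}. A graph with many parts of different sizes may have no suitable permutation, and our proof of Theorem~\ref{thm:main} proceeds differently. We first settle what the factors should look like, by cutting the graph into \emph{packets}, each consisting of $t$ isomorphic subgraphs. Only afterwards do we settle which subgraph goes into which factor. The cutting is done by a \emph{splitting scheme}, and the key point is that every complete multipartite graph, however large, has a scheme of length polylogarithmic in $t$. Consequently there are very few packets, and a theorem of Haxell~\cite{Haxell} lets us make each factor a vertex-disjoint union of one member of each packet.

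The method also applies to the complete $k$-uniform hypergraph $K_n^{(k)}$, for which divisibility is defined in the same way. Factorisations of $K_n^{(k)}$ whose factors are permuted cyclically by a single permutation were studied by Gosselin~\cite{Gosselin} and by Szyma\'nski and Wojda~\cite{SW}. Without that restriction we obtain the following extension of the Divisibility Theorem.

\begin{theorem}\label{thm:hyper}
For every $k\ge2$ there is a constant $t_1(k)$ such that $K_n^{(k)}$ is $t$-divisible whenever $t\ge t_1(k)$ and $t$ divides $\binom nk$.
\end{theorem}

In Section~\ref{sec:dominant} we deal with graphs that have few vertices outside some part. In Section~\ref{sec:schemes} we introduce splitting schemes and packets. Theorems~\ref{thm:main} and~\ref{thm:hyper} are proved in Section~\ref{sec:many}, and Theorem~\ref{thm:largeparts} in Section~\ref{sec:large}. Section~\ref{sec:discussion} describes the cases of Problem~\ref{prob:main} that we leave open.

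\section{Graphs with a dominant part}\label{sec:dominant}

Throughout the paper, $t\ge2$ is an integer. We identify a graph or hypergraph with its edge set and ignore isolated vertices. This is harmless, since two spanning subgraphs of $G$ are isomorphic if they become isomorphic when their isolated vertices are deleted. We write $[a,b]=\{a,a+1,\ldots,b\}$.

We begin by determining exactly which of the graphs $K_{1,1,c}$ are exceptional.

\begin{theorem}\label{thm:book}
Let $2c+1=mt$. Then $K_{1,1,c}$ is $t$-divisible if and only if $m\in\{1,3\}$.
\end{theorem}

\begin{proof}
Let the parts be $\{x\}$, $\{y\}$ and $\{z_1,\ldots,z_c\}$. Both $m$ and $t$ are odd, and the case $m=1$ is trivial. If $m=3$, then the graph splits into one copy of $K_{1,1,4}$ and $(t-3)/2$ copies of $K_{2,3}$. The former splits into the paths $z_1xyz_2$, $z_2xz_3y$ and $z_1yz_4x$, and the latter into the paths $z_1xz_2y$ and $xz_3yz_1$.

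Now suppose that $m\ge5$ and that an isomorphic factorisation exists. The factors not containing $xy$ are bipartite, with one side contained in $\{x,y\}$. So the factor containing $xy$ has no triangle. It therefore consists of $xy$, together with $p$ pendant edges at $x$ and $p'$ pendant edges at $y$, where $p+p'=m-1$. We may assume that $p\ge p'$. This tree has sides of sizes $p+1$ and $p'+1$, so $p'\le1$.

The difference $\deg(x)-\deg(y)$ sums to zero over all the factors. If $p'=0$, then it is $m-1$ in the factor containing $xy$ and $\pm m$ in each of the others. If $p'=1$, then the side of size two has degrees $m-1$ and $1$, so the difference is $m-3$ in the factor containing $xy$ and $\pm(m-2)$ in each of the others. Thus $m\mid m-1$ or $m-2\mid m-3$, and both are impossible.
\end{proof}

As soon as three vertices lie outside the dominant part, we can use star forests as factors. We first choose the sizes of the stars, and then use K\H{o}nig's edge-colouring theorem to choose their leaves, as in Hilton's amalgamation method~\cite{Hilton}. Two claims prepare for this.

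\begin{claim}\label{claim:orient}
Every complete multipartite graph has an orientation in which any two out-degrees differ by at most one.
\end{claim}

\begin{proof}
Choose an orientation that minimises the sum of the squares of the out-degrees $o(v)$, and suppose that $o(u)\ge o(v)+2$. Let $R$ be the set of vertices reachable from $u$, including $u$. Reversing a directed path cannot decrease the sum, so $o(w)\ge o(u)-1>o(v)$ for all $w\in R$. Hence $v\notin R$. No arc leaves $R$, so $v$ sends an arc to each of its neighbours in $R$. Let $w$ be a vertex of $R$ in the same part as $v$ if there is one, and let $w=u$ otherwise. Then every out-neighbour of $w$ is an out-neighbour of $v$, a contradiction.
\end{proof}

\begin{claim}\label{claim:matrix}
Let $s\ge h\ge3$ and $m\ge1$. There is an $h\times s$ matrix of nonnegative integers in which any two row sums differ by at most one, and in which every column is a rearrangement of the same vector $\mathbf p$, where $\mathbf p$ has sum $m$ and has a zero entry.
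\end{claim}

\begin{proof}
Index the rows by $\Z_h$ and the columns by $[0,s-1]$. For each $l\in[0,m-1]$ and each column $i$, place a token in row $ls+i$ of column $i$. The integers $ls+i$ run through $[0,ms-1]$, so the row totals differ by at most one. Each column is a cyclic shift of column $0$. If $\gcd(s,h)>1$, then row $1$ of column $0$ is empty and we are done.

Otherwise, row $js+i$ of column $i$ holds $n_j$ tokens, where $n_j$ is the number of $l\in[0,m-1]$ with $l\equiv j\pmod h$. Since $n_0\ge n_1\ge n_2\ge n_0-1$, there is $j\in\{1,2\}$ with $n_j=n_{j-1}$. Choose $g\in\Z_h\setminus\{j-1,j\}$, and let $d\in[1,h-1]$ satisfy $d\equiv(j-g)s\pmod h$. Let $\pi$ be the permutation of $[0,s-1]$ that adds $d$ modulo $s$. In each column $i$, move the $n_g$ tokens in row $gs+i$ to row $gs+\pi(i)$. As $\pi$ is a permutation, the row totals do not change. The receiving row is $js+i$ or $(j-1)s+i$. So in every column, two entries $n_g$ and $n_j$ are replaced by $0$ and $n_g+n_j$.
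\end{proof}

\begin{theorem}\label{thm:dominant}
Let $G$ be a complete multipartite graph with exactly $h\ge3$ vertices outside some part $C$. If $t\ge h^3$ and $t\mid e(G)$, then $G$ is $t$-divisible.
\end{theorem}

\begin{proof}
Let $S=V(G)\setminus C$, $c=|C|$, $f=e(G[S])$ and $m=(hc+f)/t$. Since $t\ge h(f+1)$, we have $m\le c$ and $s:=t-hf\ge h$. Orient $G[S]$ as in Claim~\ref{claim:orient}, and take an $h\times s$ matrix as in Claim~\ref{claim:matrix}. Its row sums, each increased by $fm$, differ by at most one and add up to $tm$. The same is true of the numbers $c+o(v)$ for $v\in S$. So we can label the rows by $S$ in such a way that row $v$ has sum $c+o(v)-fm$.

For each arc $uv$, choose a rearrangement of $\mathbf p$ that is positive in row $u$ and zero in row $v$. Append this column, which we call the \emph{column of $uv$}, together with its other $h-1$ cyclic shifts. We obtain a matrix with $t$ columns, all of them rearrangements of $\mathbf p$, in which row $v$ has sum $c+o(v)$. Now, for each arc $uv$, subtract $1$ from the entry in row $u$ of the column of $uv$.

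The resulting matrix has row sums $c$ and column sums at most $c$. Regard it as a bipartite multigraph between $S$ and the columns. By K\H{o}nig's theorem, this multigraph has a proper edge-colouring with colour set $C$. Put the edge $vz$ of $G$ into factor $i$ if an edge of colour $z$ joins $v$ to column $i$. Put each arc into the factor indexed by its column. Every $v\in S$ sees each colour exactly once, so this partitions the edges of $G$. In each factor, the vertices of $C$ have degree at most one, and the head of the arc, if there is an arc, has no other edge. Hence every factor is a star forest whose stars have the sizes listed in $\mathbf p$.
\end{proof}

\section{Splitting schemes and packets}\label{sec:schemes}

In this section, a \emph{$k$-graph} is a $k$-uniform hypergraph, and $\ell=\lceil\log_2t\rceil$. We write $H=H'+H''$ if the edges of $H$ can be partitioned into a copy of $H'$ and a copy of $H''$. These copies may share vertices, and they may be edgeless.

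\begin{definition}\label{def:scheme}
A \emph{splitting scheme} for a $k$-graph $H$ is a sequence of $k$-graphs $H_1=H,H_2,\ldots,H_L$, in which each index $i$ is either declared \emph{terminal} or is given a \emph{rule} $H_i=H_j+H_{j'}$ with $j,j'>i$ (possibly $j=j'$). Let $w_i$ be the number of pieces with index $i$ that arise when we start from one copy of $H_1$ and apply the rules for as long as possible. We require that, for each terminal index $i$, either $e(H_i)\le1$ or $t\mid w_i$. The least length $L$ of a splitting scheme for $H$ is denoted by $\lambda(H)$.
\end{definition}

Removing one edge at a time shows that a scheme always exists. Concatenating schemes gives the following.

\begin{observation}\label{obs:sum}
If $e(H)\le1$, then $\lambda(H)=1$. If $H=H'+H''$, then $\lambda(H)\le1+\lambda(H')+\lambda(H'')$.
\end{observation}

All our short schemes come from the next lemma. Its bound depends neither on $r$ nor on $x$.

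\begin{lemma}\label{lem:additive}
Let $F(x)$ be a $k$-graph for each $x\in\Z_{\ge0}^r$. Suppose that, for all $x$ and $y$,
\begin{equation}\label{eq:additive}
F(x+y)=F(x)+F(y)+R(x,y)
\end{equation}
for some $R(x,y)$ with $\lambda(R(x,y))\le\mu$. Suppose also that $\lambda(F(a))\le\nu$ for all $a\in\{0,1\}^r$. Then $\lambda(F(x))\le16\ell^2\mu+\ell\nu$ for all $x$.
\end{lemma}

\begin{proof}
Fix a vector $y$ and an integer $n\in[1,t]$. We can reduce $n$ to $1$ in at most $2\ell$ steps, each of which halves an even number or subtracts $1$ from an odd one. To a step that starts at $u$ we associate two rules given by~\eqref{eq:additive}. The first splits a graph $R$ off $F(uy)$. The second splits what remains into two copies of $F(uy/2)$, or into $F((u-1)y)$ and $F(y)$. After these two rules we insert a shortest scheme for $R$. At the very end we place $F(y)$, with a single index that is shared by all the steps.

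This sequence has length at most $2\ell(\mu+2)+1$, and its last index arises exactly $n$ times. The numbers $w_i$ of each inserted scheme are multiplied by an integer, so its terminal indices still satisfy Definition~\ref{def:scheme}. If $n=t$, we may declare the last index terminal. For any $n$, we may instead replace it by a scheme for $F(y)$. Hence
\begin{equation}\label{eq:multiples}
\lambda(F(ty))\le2\ell(\mu+2)+1\qquad\text{and}\qquad\lambda(F(ny))\le2\ell(\mu+2)+\lambda(F(y)).
\end{equation}

Now write $x=tx'+\sum_{s=0}^{\ell-1}2^sa_s$, where $x'\in\Z_{\ge0}^r$ and each $a_s$ lies in $\{0,1\}^r$. By~\eqref{eq:additive}, $F(x)$ splits into $F(tx')$, the $\ell$ graphs $F(2^sa_s)$, and $\ell$ graphs of the form $R(\cdot,\cdot)$. By Observation~\ref{obs:sum} and~\eqref{eq:multiples},
\[
\lambda(F(x))\le2\ell+\big(2\ell(\mu+2)+1\big)+\ell\big(2\ell(\mu+2)+\nu\big)+\ell\mu\le16\ell^2\mu+\ell\nu.\qedhere
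\]
\end{proof}

\begin{notation}
For $x,y\in\Z_{\ge0}^r$, let $M(x)$ be the complete multipartite graph with parts of sizes $x_1,\ldots,x_r$. Let $D(x,y)$ be the bipartite graph on disjoint sets $X_1,\ldots,X_r,Y_1,\ldots,Y_r$, with $|X_i|=x_i$ and $|Y_i|=y_i$, in which $X_i$ is completely joined to $Y_j$ whenever $i\ne j$.
\end{notation}

The edges between two disjoint sets of vertices of a complete multipartite graph form a graph $D(x,y)$. Stars and complete bipartite graphs are also of this form.

\begin{corollary}\label{cor:graphs}
There is an integer $\Lambda=\Lambda(t)=O(\ell^9)$ such that $\lambda(M(x))\le\Lambda$ and $\lambda(D(x,y))\le\Lambda$ for all $r$, $x$ and $y$.
\end{corollary}

\begin{proof}
We apply Lemma~\ref{lem:additive} repeatedly. All implied constants are absolute.

Taking $F(v)=K_{1,v}$ and $R$ edgeless gives $\lambda(K_{1,v})=O(\ell^2)$. Then taking $F(u)=K_{u,v}$, with $v$ fixed, gives $\lambda(K_{u,v})=O(\ell^3)$. Next, let $F(n)$ be $K_n$, or $K_{n,n}$ minus a perfect matching. Here $R$ consists of one or two complete bipartite graphs, so in both cases $\lambda(F(n))=O(\ell^5)$.

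Let $a,b\in\{0,1\}^r$. Then $M(a)$ is a complete graph. Also, $D(a,b)$ splits into two complete bipartite graphs and a copy of $K_{n,n}$ minus a perfect matching, where $n$ is the number of indices $i$ with $a_i=b_i=1$. So $\lambda(M(a))$ and $\lambda(D(a,b))$ are $O(\ell^5)$. The graph $D(x,y)$ satisfies~\eqref{eq:additive} in each of its two arguments, with $R$ edgeless. This gives first $\lambda(D(x,b))=O(\ell^6)$ and then $\lambda(D(x,y))=O(\ell^7)$. Finally, $M(x+y)=M(x)+M(y)+D(x,y)$ gives $\lambda(M(x))=O(\ell^9)$.
\end{proof}

\begin{notation}
For positive integers $k_1,\ldots,k_p$ with sum $k$, let $K(n_1,k_1;\ldots;n_p,k_p)$ be the $k$-graph on disjoint sets of sizes $n_1,\ldots,n_p$ whose edges are the sets having exactly $k_i$ vertices in the $i$-th set, for every $i$.
\end{notation}

\begin{corollary}\label{cor:hyper}
We have $\lambda(K(n_1,k_1;\ldots;n_p,k_p))\le(33k\ell^2)^{2k-1}$.
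\end{corollary}

\begin{proof}
Define the weight of such a $k$-graph to be the sum of $2k_i-1$ over all $i$ with $n_i\ne1$. It is at most $2k-1$. We show by induction on $\omega$ that weight at most $\omega$ implies $\lambda\le(33k\ell^2)^\omega$. Weight $0$ means that there is at most one edge.

Suppose that the weight is $\omega\ge1$ and, say, $n_1\ne1$. Put $B=(33k\ell^2)^{\omega-1}$, and let $F(x)$ be obtained by replacing $n_1$ with $x$. Then $F(0)$ is edgeless and $F(1)$ has weight less than $\omega$. Moreover, \eqref{eq:additive} holds with $R(x,y)$ the union of the $k$-graphs $K(x,i;y,k_1-i;n_2,k_2;\ldots;n_p,k_p)$ for $0<i<k_1$, all of which have weight less than $\omega$. So Lemma~\ref{lem:additive} applies with $\mu=2kB$ and $\nu=B$, and gives $\lambda(F(n_1))\le33k\ell^2B$.
\end{proof}

We next use schemes to cut $k$-graphs into few pieces.

\begin{definition}
A \emph{packet} is a set of $t$ edge-disjoint isomorphic subgraphs of a $k$-graph.
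\end{definition}

\begin{observation}\label{obs:single}
Suppose that $t\mid e(G)$, and that $G$ is partitioned into nonempty pieces. If the pieces with at least two edges can be grouped into packets, then so can all the pieces.
\end{observation}

Indeed, the number of remaining pieces, each of which is a single edge, is then a multiple of $t$.

\begin{lemma}\label{lem:cut}
Let $\A$ be a family of $N$ edge-disjoint copies of $H$, and put $\lambda=\lambda(H)$. Suppose that $N=1$ or $1\le N\le t/\lambda$. Then each member of $\A$ can be partitioned into at most $10t\lambda/N$ pieces, in such a way that, taken over the whole family, the pieces with at least two edges can be grouped into packets.
\end{lemma}

\begin{proof}
Fix a scheme $H_1,\ldots,H_\lambda$. We start with the members of $\A$ as pieces of index $1$, and process the indices in increasing order. When we reach index $i$, let $n_i$ be the number of pieces with that index, and let $n_i(A)$ be the number of them that come from $A\in\A$.

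If $i$ is terminal, we do nothing. Otherwise we apply rule $i$ to $s_i$ of these pieces, $s_i(A)$ of which come from $A$. If $n_i<t$, we apply it to all of them. If $n_i\ge t$, we take $s_i\in[t,2t-1]$ with $s_i\equiv n_i\pmod t$, and obtain the numbers $s_i(A)$ by rounding the numbers $s_in_i(A)/n_i$ up or down so that their sum is $s_i$.

In both cases $s_i\equiv n_i\pmod t$. So the number of pieces that are left with a given non-terminal index is a multiple of $t$. It also follows by induction that $n_i\equiv Nw_i\pmod t$ for all $i$. Hence $t\mid n_i$ whenever $i$ is terminal and $e(H_i)\ge2$. This gives the packets.

Each non-terminal index creates fewer than $4t$ pieces, so $\sum_in_i\le N+4t\lambda\le5t\lambda$. It now suffices to show that $n_i(A)\le2n_i/N$ for all $i$ and $A$. This is trivial if $N=1$. Otherwise $\lambda N\le t$, and it is enough to prove by induction that
\begin{equation}\label{eq:spread}
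n_i(A)\le\left(\frac1N+\frac{i-1}{t}\right)n_i .
\end{equation}
This holds for $i=1$. Suppose that it holds for a non-terminal index $i$. Rounding occurs only when $s_i\ge t$, and then it adds at most $1\le s_i/t$. So $s_i(A)\le(1/N+i/t)s_i$. For $j>1$, the numbers $n_j(A)$ and $n_j$ are the sums of $s_i(A)$ and $s_i$, respectively, over the occurrences of $j$ in the rules $i<j$. Thus \eqref{eq:spread} holds for $j$.
\end{proof}

To turn packets into factors we use Haxell's bound~\cite{Haxell} on the strong chromatic number. A bound linear in $\Delta$ was first proved by Alon~\cite{Alon}, and would serve equally well.

\begin{theorem}[Haxell]\label{thm:Haxell}
Let $\Gamma$ be a graph of maximum degree $\Delta$ whose vertex set is partitioned into sets of size $t\ge3\Delta-1$. Then $\Gamma$ has a proper colouring with $t$ colours in which each of these sets receives every colour exactly once.
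\end{theorem}

We say that a subgraph \emph{meets} a set of vertices if one of its edges does.

\begin{theorem}\label{thm:lift}
Let $G$ be a $k$-graph with $t\mid e(G)$, whose vertex set is partitioned into \emph{cells} (some possibly empty). Suppose that the edges of $G$ are partitioned into a set $E_0$ and the members of nonempty families $\A_1,\ldots,\A_s$, where $\A_j$ consists of copies of a $k$-graph $J_j$. Let $L\ge\sum_j\lambda(J_j)$, and assume that, for every $j$,
\begin{enumerate}[(i)]
\item each member of $\A_j$ meets at most $k$ cells,
\item each cell is met by at most $|\A_j|/(60kL)$ members of $\A_j$, and
\item $|\A_j|\le t/L$ and $|E_0|\le t/(6k)$.
\end{enumerate}
Then $G$ is $t$-divisible.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:cut} to each family, discard the edgeless pieces, and treat each edge of $E_0$ as a piece. By Observation~\ref{obs:single}, the pieces can be grouped into packets. The number of pieces meeting a given cell is at most
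\[
|E_0|+\sum_{j=1}^s\frac{|\A_j|}{60kL}\cdot\frac{10t\lambda(J_j)}{|\A_j|}\le\frac{t}{3k}.
\]
Let $\Gamma$ be the graph whose vertices are the pieces, two of them being adjacent if they share a vertex. Each piece meets at most $k$ cells, so $\Gamma$ has maximum degree at most $t/3$. Apply Theorem~\ref{thm:Haxell} to the partition into packets. Each colour class is a vertex-disjoint union of one member of each packet. So the $t$ colour classes are isomorphic.
\end{proof}

\section{Factorisations with many factors}\label{sec:many}

To apply Theorem~\ref{thm:lift} we need a symmetric partition into a moderate number of cells. We obtain it from the following fact.

\begin{observation}\label{obs:coin}
If $n\ge q^2$, then $n=qu+(q+1)v$ for some integers $u,v\ge0$.
\end{observation}

To see this, write $n=qn'+v$ with $0\le v<q$, and put $u=n'-v$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
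Put $L=11\Lambda$ and $q=240L$. Since $q=O(\log^9t)$, we can choose $t_0$ so that
\begin{equation}\label{eq:t0}
1200q^{10}\le t\qquad\text{for all }t\ge t_0 .
\end{equation}

Suppose first that some part has $h<q$ vertices outside it. If $h\ge3$, then Theorem~\ref{thm:dominant} applies. If $h\le2$, then $G$ is edgeless, complete bipartite, or of the form $K_{1,1,c}$. The first two kinds are $t$-divisible, and Theorem~\ref{thm:book} decides the third. So from now on we assume that every part has at least $q$ vertices outside it. Call a part \emph{large} if it has at least $q^2+q$ vertices, and \emph{small} otherwise.

\medskip\noindent{\bf Step 1: A set of exceptional vertices.}
For each size of small part, we select some of the parts of that size. If there are fewer than $q$ of them, we select them all. Otherwise we select between $q$ and $2q-1$ of them, so that the number of unselected ones is a multiple of $q$. Let $S_0$ be the union of the selected parts. Then $|S_0|\le2q(q^2+q)^2\le8q^5$.

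If $|S_0|\ge q$, put $S=S_0$ and $Z_1=Z_2=\emptyset$. If $|S_0|<q$, then every small part has been selected, and our assumption implies that there are at least two large parts. In this case let $Z_1$ and $Z_2$ be two large parts, and form $S$ by adding to $S_0$ exactly $q$ vertices from each of them. In both cases, put $Z_3=V(G)\setminus(Z_1\cup Z_2)$ and
\[
T_1=S\setminus Z_1,\qquad T_2=S\setminus Z_2,\qquad T_3=S.
\]
Then $|S|\le10q^5$ and $|T_j|\ge q$ for $j=1,2,3$. Moreover, the neighbours in $S$ of any vertex of $Z_j\setminus S$ are exactly the vertices of $T_j$.

\medskip\noindent{\bf Step 2: The cells.}
Each vertex of $S$ is a cell on its own. The other cells are $A_1,\ldots,A_q$ and $B_0,\ldots,B_q$. Each large part has at least $q^2$ vertices outside $S$, so by Observation~\ref{obs:coin} their number has the form $qu+(q+1)v$. We put $u$ of them into each $A_i$ and $v$ of them into each $B_i$. The unselected small parts are placed, whole, into $A_1,\ldots,A_q$, with each of these cells receiving the same number of parts of each size.

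Every permutation of the cells $A_i$, and every permutation of the cells $B_i$, is induced by an automorphism of $G$ that fixes $S$ pointwise and preserves $Z_1$, $Z_2$ and $Z_3$.

\medskip\noindent{\bf Step 3: The families.}
Let $E_0$ be the set of edges inside $S$. The other edges are partitioned by the members of the following eleven families:
\begin{itemize}
\item the graphs $G[A_i]$, and the graphs $G[B_i]$ (two families);
\item the bipartite graphs between two cells $A_i$ and $A_{i'}$, between two cells $B_i$ and $B_{i'}$, and between a cell $A_i$ and a cell $B_{i'}$ (three families);
\item for each $j\in\{1,2,3\}$, the stars joining a vertex of $T_j$ to a set $A_i\cap Z_j$, and the stars joining a vertex of $T_j$ to a set $B_i\cap Z_j$ (six families).
\end{itemize}
By Step 2, the members of each family are isomorphic. They have the form $M(x)$ or $D(x,y)$, so by Corollary~\ref{cor:graphs} we may use $L$ in Theorem~\ref{thm:lift}, with $k=2$.

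Every member meets at most two cells. A cell $A_i$ or $B_i$ is met by at most a fraction $2/q$ of the members of any family. A cell in $S$ is met only by stars, and by at most a fraction $1/|T_j|\le1/q$ of a family of stars with centres in $T_j$. Since $2/q=1/(120L)$, conditions (i) and (ii) hold. Finally, each family has at most $20q^6$ members and $|E_0|\le100q^{10}$, so (iii) follows from~\eqref{eq:t0}. Hence $G$ is $t$-divisible.
\end{proof}

For complete hypergraphs no exceptional vertices are needed.

\begin{proof}[Proof of Theorem~\ref{thm:hyper}]
We may assume that $n\ge k$, and so $t\le n^k$. Let $s_k$ be the number of ordered pairs of integer partitions whose sizes add up to $k$. Put $L=s_k(33k\ell^2)^{2k-1}$ and $q=60k^2L$. If $t$ is large enough in terms of $k$, then $q^{2k}\le t$ and $(2q+1)^kL\le t$. In particular, $n\ge q^2$. By Observation~\ref{obs:coin}, we can partition the vertices into cells $A_1,\ldots,A_q$ of one size and cells $B_0,\ldots,B_q$ of another.

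Consider the functions $\kappa$ that assign nonnegative integers with sum $k$ to the cells. There are at most $(2q+1)^k$ of them. For each $\kappa$, take the $k$-graph formed by the edges that have exactly $\kappa(X)$ vertices in $X$, for every cell $X$. These $k$-graphs partition $K_n^{(k)}$. Group them into families according to the orbits of the functions $\kappa$ under the group that permutes the $A_i$ and the $B_i$ separately. There are at most $s_k$ families, and each consists of copies of one of the $k$-graphs in Corollary~\ref{cor:hyper}.

The support of each $\kappa$ has at most $k$ cells, and the group is transitive on each kind of cell. So every cell is met by at most a fraction $k/q=1/(60kL)$ of each family. Theorem~\ref{thm:lift} now applies, with $E_0=\emptyset$.
\end{proof}

\section{Graphs with large parts}\label{sec:large}

When $t$ is small, there may be no room to keep the pieces in a factor disjoint. Instead we factorise almost all of the graph cyclically, as in~\cite{HRW1}, and cut only the leftover edges into packets. These pieces are then exchanged for disjoint copies of themselves, by means of a subgraph set aside in advance. This last step is a form of absorption, in the spirit of the transformers of Barber, K\"uhn, Lo and Osthus~\cite{BKLO}.

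\begin{theorem}\label{thm:absorb}
Let $t\ge3$, and let $G$ be a complete multipartite graph with $t\mid e(G)$. If every part has at least $10t^3\Lambda(t)$ vertices, then $G$ is $t$-divisible.
\end{theorem}

\begin{proof}
Call a bijection between two sets of vertices \emph{part-preserving} if it maps each vertex to a vertex of the same part. Partition $V(G)$ into a set $U$ and sets $Y_i$, for $i\in\Z_t$, so that each part $V$ has exactly $\lfloor|V|/t\rfloor$ vertices in each $Y_i$. Thus $U$ has fewer than $t$ vertices in each part. Let $\sigma$ be a part-preserving permutation of order $t$ that fixes $U$ pointwise and maps each $Y_i$ to $Y_{i+1}$. The ends of an edge lie in different parts, so no power of $\sigma$ interchanges them. Hence every edge not contained in $U$ has an orbit of length $t$, and so $t\mid e(G[U])$.

By Corollary~\ref{cor:graphs}, Lemma~\ref{lem:cut} with $N=1$, and Observation~\ref{obs:single}, the edges of $G[U]$ can be partitioned into $m\le10\Lambda$ packets. Let the members of packet $p\in[1,m]$ be $P_{i,p}$, for $i\in\Z_t$.

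\medskip\noindent{\bf Step 1: The absorber.}
The set $Y_0$ has at least $10t^2\Lambda\ge tm(t-1)$ vertices in each part. So it contains disjoint sets $U_{i,p}$, for $i\in\Z_t$ and $p\in[1,m]$, each equipped with a part-preserving bijection from $U$. Use this bijection to copy the graph $P_{i,1}\cup\cdots\cup P_{i,p}$ onto $U_{i,p}$. Let $W\subseteq G[Y_0]$ be the union of all these copies.

For $i\in\Z_t$, let $N_i\subseteq W$ be the union, over $p\in[1,m]$, of the copy of $P_{i,p}$ on $U_{i,p}$. This is a vertex-disjoint union of one member of each packet, so all the graphs $N_i$ are isomorphic.

\medskip\noindent{\bf Step 2: The base factor.}
We form a graph $F$ by choosing one edge from each orbit of edges not contained in $U$, as follows.
\begin{itemize}
\item Take all the edges of $G$ between $U\cup Y_0$ and $Y_1$. Since $t\ge3$, this accounts exactly once for each orbit of edges with an end in $U$, and for each orbit of edges between consecutive sets $Y_a$ and $Y_{a+1}$.
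\item For each $d$ with $2\le d\le t/2$, choose $a$ so that neither $a$ nor $a+d$ is $0$ or $2$ in $\Z_t$. At most four values of $a$ are excluded, so this is possible if $t\ge5$. If $t=4$, take $a=1$. From each orbit of edges that join two sets $Y_b$ and $Y_{b+d}$, take one edge between $Y_a$ and $Y_{a+d}$.
\item Take the edges of $W$, and the edges of $G[Y_1]$ that are not in $\sigma(W)$.
\end{itemize}
No edge of $F$ meets $Y_2$. In $F\setminus W$, the neighbours of a vertex $v\in U\cup Y_0$ are exactly the vertices of $Y_1$ outside the part of $v$. So every part-preserving permutation of $U\cup Y_0$, extended by the identity, is an automorphism of $F\setminus W$.

\medskip\noindent{\bf Step 3: The exchange.}
For $i\in\Z_t$, let
\[
F_i=(F\setminus N_i)\cup P_{i,1}\cup\cdots\cup P_{i,m},
\]
and write $U_{i,0}=U$. In $F$, the set $U_{i,p}$ carries a copy of $P_{i,1}\cup\cdots\cup P_{i,p}$ for each $p\in[0,m]$. In $F_i$, the same graph is carried by $U_{i,p+1}$, where the second subscript is read modulo $m+1$. So the part-preserving permutation that maps each $U_{i,p}$ to $U_{i,p+1}$, according to the given bijections, is an isomorphism from $F$ to $F_i$.

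Finally, put
\[
G_i=\sigma^i(F_i)\cup\sigma^{i+2}(N_{i+2})\qquad(i\in\Z_t).
\]
The graphs $\sigma^i(F)$ partition the edges not contained in $U$, and the graphs $P_{i,p}$ partition the rest. The edges $\sigma^i(N_i)$ removed from $\sigma^i(F)$ are placed in $G_{i-2}$. So the graphs $G_i$ partition the edges of $G$. Moreover, $\sigma^{i+2}(N_{i+2})$ lies inside $Y_{i+2}$, which $\sigma^i(F_i)$ does not meet. Thus every $G_i$ is isomorphic to the vertex-disjoint union of $F$ and $N_0$.
\end{proof}

Theorem~\ref{thm:largeparts} follows. Choose $n_0\ge2$ so that $n_0\ge10t^3\Lambda(t)$ whenever $3\le t<t_0$. Then Theorem~\ref{thm:absorb} applies for these values of $t$, and Theorem~\ref{thm:main} applies for all larger ones.

\section{Discussion: the remaining cases}\label{sec:discussion}

Our results do not solve Problem~\ref{prob:main} completely. They leave the case $t=2$, and the case where $3\le t<t_0$ and some part has fewer than $n_0$ vertices. For three parts, the results of~\cite{HRW3,Yang} reduce this to finitely many odd values of $t$. In particular, a complete tripartite graph whose parts all have at least $n_0$ vertices is $t$-divisible for every divisor $t$ of its number of edges. The constant $t_0$ given by~\eqref{eq:t0} is effective but very large, so the remaining values of $t$ cannot be treated one at a time.

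The proof of Theorem~\ref{thm:absorb} shows where the difficulty lies. It uses three different roles for the sets $Y_i$ in each factor: $Y_0$ imitates $U$, $Y_1$ receives the edges at $U$, and $Y_2$ is kept free. This is why it needs $t\ge3$. It also imitates each vertex of $U$ by many other vertices of the same part, which a small part cannot supply. We do not know whether small parts lead to any exceptions beyond those of Theorem~\ref{thm:book}.

\begin{problem}
Let $t\ge3$, and let $G$ be a complete multipartite graph with $t\mid e(G)$ that is not of the form $K_{1,1,c}$. Must $G$ be $t$-divisible?
\end{problem}

\end{document}
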